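\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}

\title{Duality for Profinite Groups via Minimal Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corob Cook, Gheorghiu, Marlasca
Aparicio and Wasserman that characterises profinite duality groups as
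Cohen--Macaulay groups. The proof applies over every commutative profinite
ring, and to solid, profinite and discrete coefficients.

We obtain duality from one chain homotopy equivalence between two bounded
complexes of projective profinite modules. No derived categories or spectral
sequences are needed, and the case of continuous coefficients uses no
condensed mathematics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a profinite group, $\Lambda$ a commutative profinite ring and
$R=\Lambda\llbracket G\rrbracket$ the completed group ring. The group $G$
satisfies \emph{condition (FF)} if $H^k(G,M)$ is finite for all $k$ and all
finite $R$-modules $M$. Suppose that it does, and that its cohomological
dimension $n$ is finite. Corob Cook, Gheorghiu, Marlasca Aparicio and
Wasserman \cite{CGMW} proved that there is a duality between the homology and
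the cohomology of $G$ exactly when $H^\bullet(G,R)$ is $\Lambda$-flat and
vanishes outside degree $n$. They did so for solid and for profinite
coefficients.

We reprove both results from one observation. Condition (FF) passes from the
cohomology of $G$ to the \emph{terms} of the minimal projective resolution of
$\Lambda$. These terms need not be finitely generated, but they can be
dualised as if they were. After that, the textbook argument for discrete
groups applies.

\subsection{Background}

Duality for profinite groups goes back to Serre, Tate and Verdier
\cite{Ser94}, and the Cohen--Macaulay condition is Verdier's. The homological
formulation is due to Bieri and Eckmann \cite{BE73} for discrete groups. It
was developed for profinite groups over $\Z_p$ by Pletch \cite{Ple80} and, for
groups of type $\FP_\infty$, by Symonds and Weigel \cite{SW00}. Solid modules
were introduced by Clausen and Scholze \cite{Sch19}, and were applied to
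profinite groups by Ansch\"utz and Le Bras \cite{AL20} and by Tang
\cite{Tan24}.

The only earlier proof that we know in the present generality is that of
\cite{CGMW}. It takes place in the derived category of solid modules. The
dualising complex is written as an inverse limit of complexes, each of which
is replaced by a complex of finite modules. A comparison isomorphism is then
extended in stages from compact projectives to all complexes, using sifted
colimits, and duality is read off from a spectral sequence. That proof also
uses the vanishing of derived inverse limits and an Ind--Pro description of
solid modules. None of these steps occurs below. The profinite theorem is
obtained in \cite{CGMW} from the solid theory, and the authors expected that
their core isomorphism would not have a purely profinite proof
\cite[\S5.1]{CGMW}. We give one (Remark~\ref{rem:derived}).

Our ingredients have the following sources. That a minimal resolution is
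controlled by cohomology with simple coefficients is well known; for profinite
groups see Symonds \cite[Proposition~2.2]{Sym07}, Corob Cook and Vannacci
\cite{CV19}, and Cohen and Shusterman \cite[\S2.2]{CS26}. Dualising a
resolution to obtain duality, and using induced modules for the converse, is
the classical method for discrete groups \cite[\S VIII.10]{Bro82}. The term
\emph{quasi-finite} comes from Takeuchi \cite{Tak77}, whose description of the
cohom functor of a quasi-finite injective comodule is a counterpart over
fields of Proposition~\ref{prop:core}. We prove that proposition by the
Eilenberg--Watts argument \cite{Wat60}; testing the evaluation map on products
of copies of $R$ is also the first step of \cite[Lemma~5.2]{CGMW}. The
statements of Lemmas~\ref{lem:cd}, \ref{lem:tensor} and~\ref{lem:flat} appear
in \cite[\S\S3--4]{CGMW}. We prove them directly and use no result of that
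paper.

\subsection{Framework}

We work in two settings with one notation.
\begin{itemize}
\item In the \emph{profinite setting}, modules are profinite, $\otimes$ is the
completed tensor product, and $\Hom$ is the module of continuous homomorphisms
with the compact-open topology.
\item In the \emph{solid setting}, modules are solid, $\otimes$ is the solid
tensor product, and $\Hom$ is the internal Hom. Thus $H^\bullet(G,-)$ is solid
internal cohomology.
\end{itemize}
Left and right $R$-modules are identified through $g\mapsto g^{-1}$, and $G$
acts diagonally on tensor products over $\Lambda$. Tensor products are
underived, as they are in the duality isomorphisms proved in
\cite[\S5.2]{CGMW}. The cohomological dimension $\cd_\Lambda(G)$ is the
projective dimension of the trivial $R$-module $\Lambda$. It is the same in
both settings (Lemma~\ref{lem:cd}).

\subsection{Main results}

\begin{definition}
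Suppose that $G$ satisfies (FF) and $\cd_\Lambda(G)=n<\infty$. Fix one of the
two settings and put $D=H^n(G,R)$.
\begin{itemize}
\item $G$ is \emph{Cohen--Macaulay} if $H^k(G,R)=0$ for $k\neq n$ and $D$ is
flat over $\Lambda$.
\item $G$ is a \emph{duality group} if there is an $R$-module $E$, called a
\emph{dualising module}, such that
\begin{equation}\label{eq:duality}
H_k(G,M\otimes_\Lambda E)\cong H^{n-k}(G,M)\tag{$\ast$}
\end{equation}
for all $R$-modules $M$ and all $k\in\Z$.
\end{itemize}
\end{definition}

The isomorphisms \eqref{eq:duality} are not assumed to be natural. The
following are the main results of \cite[\S1.3]{CGMW}. In all three, $G$
satisfies (FF) and $\cd_\Lambda(G)=n<\infty$.

\begin{thmA}[Solid duality]\label{thmA}
In the solid setting, $G$ is a duality group if and only if it is
Cohen--Macaulay. In that case \eqref{eq:duality} holds with $E=D$, naturally
in $M$.
\end{thmA}

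\begin{thmA}[Continuous duality]\label{thmB}
In the profinite setting, $G$ is a duality group if and only if it is
Cohen--Macaulay. In that case \eqref{eq:duality} holds with $E=D$, naturally
in $M$. If moreover $G$ is of type $\FP_\infty$ over $\Lambda$ and $D$ is
finitely generated, then it also holds for all discrete $R$-modules $M$.
\end{thmA}

\begin{corA}\label{corC}
The group $G$ is a duality group in one setting if and only if it is a duality
group in the other.
\end{corA}

\subsubsection{Proof sketch of the main theorems}
Let $P_\bullet\to\Lambda$ be the minimal projective resolution and put
$Q_k=\Hom_R(P_{n-k},R)$. Condition (FF) makes each $Q_k$ profinite and
projective, and $Q_\bullet\otimes_RM$ computes the right side of
\eqref{eq:duality}. For $E=D$, the left side is computed by
$(P_\bullet\otimes_\Lambda D)\otimes_RM$. If $G$ is Cohen--Macaulay, then
$Q_\bullet$ and $P_\bullet\otimes_\Lambda D$ are projective resolutions of
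$D$, so they are homotopy equivalent. For the converse we take $M$ to be
induced from a $\Lambda$-module.

\subsection{Section summary}
Section~\ref{sec:setting} lists the standard facts that we cite.
Section~\ref{sec:finite} constructs the resolution, and
Section~\ref{sec:tensor} contains two lemmas on tensor products. The main
theorems are proved in Section~\ref{sec:main}. For Theorem~\ref{thmB} alone,
one can skip \S\ref{ssec:solid} and Lemmas~\ref{lem:cd} and~\ref{lem:flat}.

\section{The profinite and the condensed setting}\label{sec:setting}

This section states the foundational results on which the proof rests. None of
them involves a finiteness condition on $G$. Let $\Omega$ be any profinite
ring; we only need $\Omega=\Lambda$ and $\Omega=R$. We write $X^I$ for a
product of copies of $X$ indexed by a set $I$.

\subsection{Basics of profinite modules}

For (P1) and (P2) see \cite[\S\S1--3]{Bru66} and \cite[Chapter~5]{RZ10}.
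Fact (P3) is Pontryagin dual to the existence of injective envelopes of
discrete modules; see \cite[\S3.4]{SW00}.

\begin{itemize}
\item[(P1)] A profinite $\Omega$-module is the inverse limit of its finite
quotients. It is also a quotient of some $\Omega^I$, and $\Omega^I$ is
projective.
\item[(P2)] The completed tensor product is right exact and preserves products
in each variable. A profinite module is flat if and only if it is projective.
\item[(P3)] Every profinite module $X$ has a \emph{projective cover}: a
surjection $P\to X$ with $P$ projective, such that no proper closed submodule
of $P$ maps onto $X$.
\end{itemize}

\subsection{Basics of solid modules}\label{ssec:solid}

We use the following facts from \cite{Sch19} and \cite{Tan24}.

\begin{itemize}
\item[(S1)] Solid $\Omega$-modules form an abelian category. Limits and
colimits exist and are computed on sections over extremally disconnected
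spaces, so direct limits are exact. Condensation is an exact, fully faithful,
limit-preserving functor from profinite to solid modules
\cite[Theorem~3.2, Corollary~3.7, Lemmas~3.8 and~3.9]{Tan24}. We omit it from
the notation.
\item[(S2)] The modules $\Omega^I$ are compact projective generators
\cite[Proposition~3.10]{Tan24}. By (P1), projective profinite modules are
therefore compact and projective as solid modules.
\item[(S3)] The solid tensor product preserves colimits in each variable. On
profinite modules it agrees naturally with the completed tensor product
\cite[Theorem~1.1(ii)]{Tan24}.
\item[(S4)] Let $X$ be profinite and $M$ solid. The internal Hom
$\Hom_\Omega(X,M)$ is solid. Its sections over an extremally disconnected
space $S$ are the morphisms $X\otimes\Z[S]\to M$ of condensed
$\Omega$-modules, and the solidification of $X\otimes\Z[S]$ is $X^J$ for some
set $J$ \cite[Theorem~3.4, Proposition~3.10, Lemma~3.13]{Tan24}. If $M$ is
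profinite, the internal Hom is the condensate of the continuous Hom
(\cite[Proposition~4.2]{Sch19}, \cite[Proposition~3.12]{Tan24}).
\end{itemize}

\subsection{(Co)homology of profinite groups}\label{ssec:cohom}

In both settings $R$ is the free $\Lambda$-module on the profinite space $G$.
Accordingly, an $R$-module is a $\Lambda$-module with a linear $G$-action, and
$X\otimes_RY$ is the module of coinvariants $(X\otimes_\Lambda Y)_G$; see
\cite[Chapter~5]{RZ10} and \cite[\S3]{Tan24}.

Let $P_\bullet\to\Lambda$ be a projective resolution by profinite $R$-modules.
By (S1) and (S2) it is also a projective resolution by solid modules, and its
terms are flat in both settings by (P2) and Lemma~\ref{lem:flat}. In either
setting, homology and cohomology are given by
\[
H_k(G,M)=H_k(P_\bullet\otimes_RM),\qquad
H^k(G,M)=H^k\bigl(\Hom_R(P_\bullet,M)\bigr).
\]

As $R$ is projective over $\Lambda$, (P1) shows that every projective
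profinite $R$-module is projective over $\Lambda$. Hence $P_\bullet\to\Lambda$
is a homotopy equivalence over $\Lambda$. For every $\Lambda$-module $Y$ in
either setting, it follows that
\begin{equation}\label{eq:split}
P_\bullet\otimes_\Lambda Y\longrightarrow Y\quad\text{is a resolution.}
\end{equation}

\section{Finiteness conditions}\label{sec:finite}

This section turns the two hypotheses on $G$ into properties of a resolution.
Condition (FF) enters the proof only through Lemma~\ref{lem:minimal}.

\subsection{The minimal resolution is quasi-finite}

\begin{definition}
A profinite $R$-module $P$ is \emph{quasi-finite} if $\Hom_R(P,M)$ is finite
for every finite $R$-module $M$.
\end{definition}

\begin{lemma}\label{lem:minimal}
Suppose that $G$ satisfies (FF) and has cohomological dimension $n<\infty$ in
the profinite setting. Then there is a resolution
$0\to P_n\to\dots\to P_0\to\Lambda\to0$ by quasi-finite projective profinite
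$R$-modules.
\end{lemma}

\begin{proof}
Put $K_{-1}=\Lambda$. For $k\geq0$, let $P_k\to K_{k-1}$ be a projective cover
and let $K_k$ be its kernel. This defines a projective resolution
$P_\bullet\to\Lambda$.

Let $L$ be a finite simple $R$-module. Every homomorphism $f\colon P_k\to L$
vanishes on $K_k$. Otherwise $f(K_k)=L$, so $\ker f+K_k=P_k$, and the proper
closed submodule $\ker f$ would map onto $K_{k-1}$. The differentials of
$\Hom_R(P_\bullet,L)$ are therefore zero, and
\[
\Hom_R(P_k,L)=H^k(G,L).
\]
This group is finite by (FF). Since $\Hom_R(P_k,-)$ is exact, induction on the
length of a finite module shows that $P_k$ is quasi-finite. For $k>n$ the
group is zero for every $L$. Then $P_k$ has no nonzero finite quotient, so
$P_k=0$.
\end{proof}

\subsection{The two cohomological dimensions agree}

\begin{lemma}\label{lem:cd}
The projective dimension of the $R$-module $\Lambda$ is the same in both
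settings.
\end{lemma}

\begin{proof}
Take a projective resolution of $\Lambda$ by profinite modules. In either
setting, the projective dimension is at most $m$ exactly when the $m$th syzygy
$X$ of this resolution is projective. If $X$ is projective as a profinite
module, then it is projective as a solid module by (S2). If it is projective
as a solid module, then a surjection $R^I\to X$ has a solid splitting, which
is continuous by (S1).
\end{proof}

\section{Tensor products and flatness}\label{sec:tensor}

The first lemma of this section moves the dualising module from the
coefficients to the resolution. The second compares the flatness requirements
in the two Cohen--Macaulay conditions.

\begin{lemma}\label{lem:tensor}
In either setting, there is an isomorphism
$X\otimes_R(M\otimes_\Lambda E)\cong(X\otimes_\Lambda E)\otimes_RM$, natural
in the $R$-modules $X$, $M$ and $E$.
\end{lemma}

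\begin{proof}
Both sides are the coinvariants of the diagonal action of $G$ on
$X\otimes_\Lambda M\otimes_\Lambda E$.
\end{proof}

\begin{lemma}\label{lem:flat}
A profinite $\Omega$-module $X$ is flat in the profinite setting if and only
if it is flat in the solid setting.
\end{lemma}

\begin{proof}
Solid flatness implies profinite flatness by (S1) and (S3). Conversely, let
$X$ be flat in the profinite setting, and let $T$ be the functor
$X\otimes_\Omega-$ on solid modules.

Let $F$ be a direct sum of modules of the form $\Omega^I$ and let
$K\subseteq F$ be a solid submodule. By (S2), $K$ is a directed union of
images $K_j$ of maps $\Omega^{I_j}\to F$. By compactness, each $K_j$ lies in a
finite subsum $F_j$ of $F$. By (S1), it is a closed submodule of the profinite
module $F_j$. So $TK_j\to TF_j$ is injective, and $TF_j\to TF$ is split
injective. Passing to the direct limit, $TK\to TF$ is injective.

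By (S2), any inclusion of solid modules has the form $K'/K\subseteq F/K$ with
$F$ as above and $K\subseteq K'\subseteq F$. The right exact functor $T$ takes
it to $TK'/TK\to TF/TK$, which is injective because $TK'\to TF$ is.
\end{proof}

\section{Main results}\label{sec:main}

We first show that quasi-finite projective modules can be dualised. The main
theorems follow by applying this to the resolution of
Lemma~\ref{lem:minimal}.

\subsection{The core isomorphism}

\begin{proposition}\label{prop:core}
Let $P$ be a quasi-finite projective profinite $R$-module. Then
$P^\vee=\Hom_R(P,R)$ is a projective profinite right $R$-module. In either
setting, the natural map
\[
\ev_M\colon P^\vee\otimes_RM\longrightarrow\Hom_R(P,M),\qquad
f\otimes m\longmapsto\bigl(x\mapsto f(x)m\bigr),
\]
is an isomorphism for every $R$-module $M$.
\end{proposition}

\begin{proof}
Start in the profinite setting. If $M=\varprojlim M_i$ with $M_i$ finite, then
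$\Hom_R(P,M)=\varprojlim\Hom_R(P,M_i)$ is profinite, because $P$ is
quasi-finite. Writing $R$ as the limit of its finite quotient rings, we see
that $P^\vee$ is a profinite right $R$-module. Since $f(x)m$ is jointly
continuous in $f$, $x$ and $m$, the map $\ev_M$ is a well-defined homomorphism
of profinite $\Lambda$-modules.

The map $\ev_R$ is the identity of $P^\vee$. Both functors of $M$ preserve
products, so $\ev$ is an isomorphism on every $R^I$. Both are right exact, and
every $M$ is the cokernel of a map $R^J\to R^I$ by (P1). Hence $\ev_M$ is an
isomorphism. In particular $P^\vee\otimes_R-$ is exact, so $P^\vee$ is
projective by (P2).

Now pass to the solid setting. By (S4) the module $P^\vee$ is unchanged. As it
is profinite, (S3) and (P2) show that $P^\vee\otimes_R-$ still preserves the
product $R^I$. So does $\Hom_R(P,-)$, and thus $\ev$ is again an isomorphism
on $R^I$. By (S4), the sections of $\Hom_R(P,M)$ over an extremally
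disconnected space are the morphisms $P^J\to M$, and $P^J$ is compact and
projective by (S2). Therefore $\Hom_R(P,-)$ preserves cokernels and direct
sums, as does $P^\vee\otimes_R-$. By (S2), every solid module is the cokernel
of a map between direct sums of modules $R^I$. Hence $\ev_M$ is an
isomorphism.
\end{proof}

\begin{remark}\label{rem:derived}
The resolution $P_\bullet$ of Lemma~\ref{lem:minimal} is bounded. So for any
complex $M$, bounded or not, the proposition gives an isomorphism of total
complexes $P_\bullet^\vee\otimes_RM\cong\Hom_R(P_\bullet,M)$. In derived
notation this reads
\[
\mathrm{RHom}_R(\Lambda,R)\otimes_R^{\mathrm L}M\cong\mathrm{RHom}_R(\Lambda,M),
\]
which is \cite[Lemma~5.2]{CGMW}. Its profinite case has been proved here using
profinite modules only.
\end{remark}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}, Theorem~\ref{thmB} and
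Corollary~\ref{corC}]
By Lemma~\ref{lem:cd}, the hypotheses on $G$ are the same in both settings.
Take $P_\bullet$ from Lemma~\ref{lem:minimal} and put $Q_k=P_{n-k}^\vee$. By
Proposition~\ref{prop:core}, $Q_\bullet$ is a chain complex of projective
profinite $R$-modules in degrees $0,\dots,n$. For $R$-modules $M$ and $E$ in
either setting, that proposition and Lemma~\ref{lem:tensor} give natural
isomorphisms
\begin{align}
H^{n-k}(G,M)&\cong H_k(Q_\bullet\otimes_RM),\label{eq:coh}\\
H_k(G,M\otimes_\Lambda E)&\cong
H_k\bigl((P_\bullet\otimes_\Lambda E)\otimes_RM\bigr).\label{eq:hom}
\end{align}
In both settings $H^{n-k}(G,R)$ is the profinite $R$-module $H_k(Q_\bullet)$;
in particular $D=H_0(Q_\bullet)$. By Lemma~\ref{lem:flat}, both
Cohen--Macaulay conditions are therefore equivalent to the statement
\begin{equation}\label{eq:CM}
Q_\bullet\to D\text{ is a resolution, and $D$ is a flat profinite
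$\Lambda$-module.}\tag{CM}
\end{equation}

\smallskip\noindent\emph{Cohen--Macaulay implies duality.}
Assume \eqref{eq:CM}. By \eqref{eq:split}, $P_\bullet\otimes_\Lambda D\to D$
is a resolution by profinite $R$-modules. On profinite modules, the functor
\[
(P_k\otimes_\Lambda D)\otimes_R-\;\cong\;P_k\otimes_R(-\otimes_\Lambda D)
\]
is exact, so $P_k\otimes_\Lambda D$ is projective by (P2). Thus
$P_\bullet\otimes_\Lambda D$ and $Q_\bullet$ are projective resolutions of the
same profinite $R$-module, and there is a chain homotopy equivalence
\[
P_\bullet\otimes_\Lambda D\simeq Q_\bullet .
\]
In either setting, it remains a homotopy equivalence after applying the
additive functor $-\otimes_RM$. Now \eqref{eq:coh} and \eqref{eq:hom} give
\eqref{eq:duality} with $E=D$, naturally in $M$.

\smallskip\noindent\emph{Duality implies Cohen--Macaulay.}
Let $E$ be a dualising module in either setting. Let $A$ be a profinite
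$\Lambda$-module and take $M=R\otimes_\Lambda A$, so that
$-\otimes_RM=-\otimes_\Lambda A$. By \eqref{eq:coh}, \eqref{eq:duality},
\eqref{eq:hom} and \eqref{eq:split},
\[
H_k(Q_\bullet\otimes_\Lambda A)\cong
H_k(P_\bullet\otimes_\Lambda E\otimes_\Lambda A)=0\qquad\text{for }k\neq0.
\]
The complex on the left is profinite, and its homology does not depend on the
setting. The case $A=\Lambda$ shows that $Q_\bullet\to D$ is a resolution. Its
terms are projective over $\Lambda$ (\S\ref{ssec:cohom}), so the case $k=1$
says that $\Tor_1^\Lambda(D,A)=0$ for every profinite $A$. Hence $D$ is flat
and \eqref{eq:CM} holds.

Duality in either setting is thus equivalent to \eqref{eq:CM}. This proves
everything except the last assertion of Theorem~\ref{thmB}.

\smallskip\noindent\emph{Discrete coefficients.}
Assume \eqref{eq:CM}, and write a discrete $R$-module $M$ as the directed
union of its finite submodules $M_i$. A continuous homomorphism $P_k\to M$ has
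finite image, so cohomology commutes with this union. By the naturality of
\eqref{eq:duality},
\begin{equation}\label{eq:discrete}
H^{n-k}(G,M)\cong\varinjlim_iH_k(G,M_i\otimes_\Lambda D).
\end{equation}
For discrete $M$, the coefficient module in \eqref{eq:duality} is
$M\otimes_\Lambda D=\varinjlim_i(M_i\otimes_\Lambda D)$. When $D$ is finitely
generated over $\Lambda$, this is the ordinary tensor product and is discrete;
the argument is the same if $D$ is only finitely generated over $R$. For $G$
of type $\FP_\infty$, homology with these coefficients is computed by the
ordinary tensor product with a resolution of $\Lambda$ by finitely generated
projective modules (cf.\ \cite[pp.~378--379]{SW00}). This construction
commutes with direct limits and agrees with profinite homology on each
$M_i\otimes_\Lambda D$. So the right side of \eqref{eq:discrete} is
$H_k(G,M\otimes_\Lambda D)$.
\end{proof}

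\end{document}
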